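# The sharp number of equilibrium states of the singular value function, in every dimension and without invertibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Käenmäki and Morris proved that the singular value function of a tuple of invertible 3×3 matrices has at most six ergodic equilibrium states. We prove the conjectured sharp bound $\lceil s\rceil\binom d{\lceil s\rceil}$ in every dimension $d$, and show that it also holds for singular matrices. Invertible tuples attaining the bound are triangularisable, which answers a question of Bochi and Morris. The method gives the sharp bound for every product of singular values with non-increasing non-negative exponents.

## 1. Introduction

### 1.1 Setting

A *potential* is a function $\Phi\ge0$ on finite words over $\{1,\dots,N\}$ with $\Phi(vw)\le\Phi(v)\Phi(w)$. For a shift-invariant probability measure $\mu$ on $\{1,\dots,N\}^{\mathbb N}$, put
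$$P(\Phi)=\lim_n\frac1n\log\sum_{|w|=n}\Phi(w),\qquad \Lambda(\Phi,\mu)=\lim_n\frac1n\sum_{|w|=n}\mu[w]\log\Phi(w).$$
The variational principle [CFH] states that $P(\Phi)=\max_\mu\,(h(\mu)+\Lambda(\Phi,\mu))$. The maximisers are the *equilibrium states*, and at least one is ergodic. If $P(\Phi)=-\infty$ then every invariant measure is a maximiser, so we exclude that case.

For a tuple $\mathsf A=(A_1,\dots,A_N)$ of $d\times d$ matrices, write $A_w=A_{w_1}\cdots A_{w_n}$. Let $\alpha_1\ge\alpha_2\ge\cdots$ denote singular values. For $0<s<d$ and $r=\lceil s\rceil$, Falconer's singular value function is
$$\varphi^s=\alpha_1\cdots\alpha_{r-1}\,\alpha_r^{\,s-r+1}.$$
The *$\varphi^s$-equilibrium states* of $\mathsf A$ are those of the potential $w\mapsto\varphi^s(A_w)$. Put
$$Q(d,s)=\lceil s\rceil\binom d{\lceil s\rceil}=(d-\lfloor s\rfloor)\binom d{\lfloor s\rfloor}\quad(s\notin\mathbb Z),\qquad Q(d,s)=\binom ds\quad(s\in\mathbb Z).$$

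### 1.2 Previous results

* Feng and Käenmäki [FK] treated powers of a single matrix norm. This covers $s\le1$, $s\ge d-1$ and integer $s$.
* Käenmäki and Morris [KM] proved that invertible tuples with $d=3$ have at most $Q(3,s)$ ergodic equilibrium states. They constructed examples with $Q(d,s)$ such states in every dimension.
* Bochi and Morris [BM] proved the bound $\binom d{\lfloor s\rfloor}\binom d{\lceil s\rceil}$, and full support, for all invertible tuples. Their Question 2 asks whether an invertible tuple with at least $Q(d,s)$ ergodic equilibrium states must be triangularisable, and hence have exactly $Q(d,s)$.
* Morris [M2] proved the bound $Q(d,s)$ for invertible tuples with $d\le4$. In that range he proved triangularisability in the case of equality, except for $(d,s)=(4,2)$.

The sharp bound is recorded as an open conjecture in [BM] and [MS], and I know of no later improvement. For singular matrices and rational $s$, the tensor-power device of [KL] together with [FK] gives a bound depending on the denominator of $s$. For singular matrices and irrational $s\in(1,d-1)$, I know of no previous proof even of finiteness.

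### 1.3 New results

**Theorem A.** Let $\mathbb K=\mathbb R$ or $\mathbb C$, let $0<s<d$, and let $\mathsf A$ be any tuple of $d\times d$ matrices over $\mathbb K$ with finite $\varphi^s$-pressure. Let $n(\mathsf A,s)$ be its number of ergodic $\varphi^s$-equilibrium states. Let $\ell_p$ be the number of isomorphism classes of composition factors of $\wedge^p\mathbb K^d$ under $\mathsf A$.

1. $n(\mathsf A,s)\le Q(d,s)$, and this bound is attained for every $d$ and $s$.
2. If $s\notin\mathbb Z$, then $n(\mathsf A,s)\le\lceil s\rceil\,\ell_{\lceil s\rceil}$. If the matrices are also invertible, then $n(\mathsf A,s)\le(d-\lfloor s\rfloor)\,\ell_{\lfloor s\rfloor}$.
3. If the matrices are invertible and $n(\mathsf A,s)=Q(d,s)$, then they are simultaneously triangularisable over $\mathbb K$.
4. For irreducible invertible tuples and $1<s<2$, the maximum of $n(\mathsf A,s)$ is exactly $d-1$.

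We deduce this from a more general statement. Fix complex Hermitian spaces $V_1,\dots,V_m$ of dimensions $d_j$, and put
$$V=\bigoplus_jV_j,\qquad\mathcal E=\prod_j\operatorname{End}(V_j)\subset\operatorname{End}(V).$$
If $X$ acts on a normed space $R$, write $\|X\|_R$ and $\rho_R(X)$ for the norm and spectral radius of that action.

Fix integers $1\le r_j\le d_j$ and exponents $t_{j,1}\ge\dots\ge t_{j,r_j}>0$. Put $\beta_{j,p}=t_{j,p}-t_{j,p+1}\ge0$, where $t_{j,r_j+1}=0$. Sums and products over $(j,p)$ range over $1\le j\le m$ and $1\le p\le r_j$, and $0^0=1$. For $X\in\mathcal E$ define
$$\Phi(X)=\prod_{j,p}\alpha_p(X|_{V_j})^{t_{j,p}}=\prod_{j,p}\|X\|_{\wedge^pV_j}^{\beta_{j,p}},\qquad \widehat\Phi(X)=\prod_{j,p}\rho_{\wedge^pV_j}(X)^{\beta_{j,p}}.$$
Finally, let
$$W=\bigotimes_j\wedge^{r_j}V_j,\qquad \nu=\prod_j\#\{\text{distinct rearrangements of }(t_{j,1},\dots,t_{j,r_j})\}.$$

Given $A_1,\dots,A_N\in\mathcal E$, call a set $\mathcal L$ of composition factors of $W$ *sufficient* if $\rho_W(A_w)=\max_{L\in\mathcal L}\rho_L(A_w)$ for every word $w$. One factor from each isomorphism class always forms a sufficient set.

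**Theorem B.** Suppose that $w\mapsto\Phi(A_w)$ has finite pressure, and let $\mathcal L$ be sufficient.

1. There are at most $\nu\,|\mathcal L|$ ergodic equilibrium states. In particular there are at most $\nu\prod_j\binom{d_j}{r_j}$. This last bound is attained for every choice of dimensions and exponents.
2. Each ergodic equilibrium state $\mu$ satisfies the Gibbs inequality (1) below for a quasimultiplicative potential. There is $L\in\mathcal L$ such that $\mu[w]>0$ if and only if $\|A_w\|_L>0$.
3. If $N\ge2$ and $A_N$ is invertible, then deleting $A_N$ strictly decreases the pressure. The other matrices may be singular.

Taking all $r_j=1$ extends the bound $\prod_jd_j$ of [BM, Theorem 3] to singular matrices.

A non-negative function $\Psi$ on a monoid $S$ is *quasimultiplicative* if there are a finite set $F\subset S$ and $\varepsilon>0$ such that
$$\max_{c\in F}\Psi(XcY)\ge\varepsilon\,\Psi(X)\Psi(Y)\qquad(X,Y\in S).$$
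The core of the paper is the following algebraic statement.

**Theorem C.** Let $S\subset\mathcal E$ be a multiplicative semigroup containing the identity, and let $L$ be a composition factor of the $S$-module $W$. There is a set $\mathcal P_L$ of at most $\nu$ submultiplicative and quasimultiplicative functions $S\to[0,\infty)$ such that:

* (a) each $\Psi\in\mathcal P_L$ satisfies $\Psi\le C\Phi$ for some constant $C$;
* (b) for each $\Psi\in\mathcal P_L$, we have $\Psi(X)>0$ if and only if $\|X\|_L>0$;
* (c) if $X\in S$ and $\rho_L(X)=\rho_W(X)$, then $\widehat\Phi(X)\le\max_{\Psi\in\mathcal P_L}\Psi(X)$.

### 1.4 Method

We attach to $L$ an idempotent of minimal rank in the Zariski closure of $S$, and hence an algebraic group. A highest weight in $L$ is a sum of weights, $r_j$ of them from each $V_j$. The only remaining freedom is to order these weights, which accounts for the factor $\nu$.

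Reduction to quasimultiplicative potentials is the strategy of [FK] and [BM]. Using Zariski irreducibility to avoid several cancellations at once follows the ideas of [KM] and [BM]. Attaching a minimal idempotent to a simple module is the Munn–Ponizovskiĭ idea from semigroup theory, and Lemma 1 is standard for algebraic monoids [P]. The main new steps are Proposition 3 and Steps 3–5 of Section 4.

## 2. Quoted results

**Feng's theorem** ([F, Theorem 5.5], restated in [BM, §2]). A quasimultiplicative potential $\Psi\ge0$ with finite pressure has a unique equilibrium state $\mu$. It is ergodic, and for some $C>0$ and all nonempty words $w$,
$$C^{-1}\Psi(w)\le e^{|w|P(\Psi)}\mu[w]\le C\,\Psi(w).\tag{1}$$
It does not matter whether empty connecting words are allowed. Applying quasimultiplicativity twice, around a fixed letter of positive weight, makes them nonempty.

**Morris's theorem** ([M1]; Theorem 1.5 of the arXiv version). For any square matrices $B_1,\dots,B_N$ of the same size, any invariant $\mu$, and $\mu$-almost every $x$,
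$$\limsup_n\frac1n\log\rho(B_{x_1}\cdots B_{x_n})=\lim_n\frac1n\log\|B_{x_1}\cdots B_{x_n}\|.$$
Invertibility is not required. The theorem is stated there for real matrices multiplied in the opposite order. Transposing and identifying $\mathbb C$ with $\mathbb R^2$ gives this form.

We also use the following textbook facts over $\mathbb C$; see [B] and [Kn] for those on groups.

* **(F1)** A nonempty Zariski closed subsemigroup of $GL(U)$ is an algebraic group. Its identity component is irreducible, open, closed and of finite index.
* **(F2)** (Burnside.) A monoid acting irreducibly on $L$ spans $\operatorname{End}(L)$.
* **(F3)** Replacing modules by the direct sums of their composition factors does not change the composition factors of their exterior powers or tensor products.
* **(F4)** An algebraic subgroup of $GL(U)$ acting completely reducibly on $U$ is reductive, and all its rational modules are completely reducible.
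* **(F5)** A connected reductive group has a Cartan decomposition $K\exp(\mathfrak a^+)K$. Write $g\in K\exp(\kappa(g))K$ with $\kappa(g)\in\mathfrak a^+$. In a rational module with a $K$-invariant Hermitian norm, the singular values of $g$ are $e^{\chi(\kappa(g))}$, where $\chi$ runs over the weights with multiplicity. If the module is irreducible with highest weight $\omega$, the norm of $g$ is $e^{\omega(\kappa(g))}$.

## 3. Extending a potential from a subgroup

In Sections 3 and 4, $S\subset\mathcal E$ is a semigroup containing the identity and $M$ is its Zariski closure. Topological terms for subsets of $\mathcal E$ refer to the Zariski topology. The set $M$ is a monoid, and $S\cap Z$ is dense in each of the finitely many irreducible components $Z$ of $M$. The symbol $\lesssim$ means $\le$ up to a constant factor independent of the variable elements.

For a nonzero projection $e$, identify $\{Y:Y=eYe\}$ with $\operatorname{End}(eV)$, and put
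$$H_e=M\cap GL(eV),\qquad\delta_e(Y)=\det(eYe|_{eV}).$$

**Lemma 1.**

(i) Suppose $X\in M$ and $\operatorname{rank}X^2=\operatorname{rank}X>0$. Let $e$ be the projection onto $XV$ along $\ker X$. Then $H_e$ is an algebraic group containing $X$, with identity $e$. In particular $e\in M$.

(ii) Let $e\in M$ be a nonzero idempotent, and let $G$ be the identity component of $H_e$. Let $Z\subset M$ be irreducible and $X,Y\in M$. Suppose $eXz_0Ye\in G$ for some $z_0\in Z$. Then $eXzYe\in\overline G$ for all $z\in Z$, and $eXzYe\in G$ for all $z\in Z$ with $\delta_e(XzY)\ne0$.

*Proof.* (i) The set $H_e$ is a closed subsemigroup of $GL(eV)$ containing $X$. Apply (F1).

(ii) The set $H_e=eMe\cap\{\delta_e\ne0\}$ is open in $eMe$, so $G$ is open in $eMe$. The preimage of $G$ under $z\mapsto eXzYe$ is therefore nonempty and open in $Z$, hence dense. This gives the first claim. The second follows from $\overline G\cap H_e=G$. ∎

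**Lemma 2.** Let $Z\subset\mathcal E$ be irreducible and $D\subset Z$ dense. Let $\mathcal F_0,\dots,\mathcal F_k$ be finite-dimensional spaces of matrix-valued polynomial functions on $Z$, each with a norm $|\cdot|_Z$. There are a finite set $F\subset D$ and $\varepsilon>0$ with the following property. For any $f_i\in\mathcal F_i$ $(0\le i\le k)$, some $c\in F$ satisfies $\|f_i(c)\|\ge\varepsilon|f_i|_Z$ for all $i$ simultaneously.

*Proof.* After discarding zero spaces, it suffices to treat tuples with all $|f_i|_Z=1$. The sets $\{f_i\neq0\}$ are nonempty and open in $Z$, so their intersection contains a point $c\in D$. The same $c$ works, with a positive constant, for all nearby tuples. The product of the unit spheres is compact in the norm topology, so finitely many points suffice. ∎

**Proposition 3.** Let $e\in M$ be a nonzero idempotent and $G$ the identity component of $H_e$. Let $R_1,\dots,R_k$ be irreducible $G$-modules whose matrix entries are polynomials in the entries of $g\in G$, and let $\beta_1,\dots,\beta_k\ge0$. Define $\psi:M\to[0,\infty)$ by
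$$\psi(X)=\prod_{i=1}^k\|eXe\|_{R_i}^{\beta_i}\ \text{ if }eXe\in G,\qquad\psi(X)=0\ \text{ otherwise.}$$
There are a finite set $F\subset S$ and $C_0>0$ such that
$$\Psi(X)=C_0\max_{a,b\in F}\psi(aXb)$$
is submultiplicative and quasimultiplicative on $S$. Moreover, for all $a,b\in M$ there is a constant $C_{a,b}$ with
$$\psi(aXb)\le C_{a,b}\,\Psi(X)\qquad(X\in S).\tag{2}$$

*Proof.* Choose polynomial maps $f_i:\mathcal E\to\operatorname{End}(R_i)$ such that $f_i(X)$ is the action of $eXe$ whenever $eXe\in G$. Put $f_0=\delta_e$, and let $\Delta$ bound the degrees of $f_0,\dots,f_k$.

Let $Z$ be an irreducible component of $M$, or let $Z=G$. Let $\mathcal F_i(Z)$ consist of the restrictions to $Z$ of polynomial maps of degree at most $\Delta$ with the same target as $f_i$. Fix norms $|\cdot|_Z$ on these spaces. For $X,Y\in M$, the map $f_i(X\cdot Y):z\mapsto f_i(XzY)$ belongs to $\mathcal F_i(Z)$.

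Apply Lemma 2 to each component $Z$ of $M$, with $D=S\cap Z$. Let $F$ be the union of the resulting finite sets, and take $C_0=1$ for now.

*A basic estimate.* Let $Z$ be a component of $M$, let $X,Y\in M$, and suppose $eXzYe\in G$ for some $z\in Z$. We claim that
$$\prod_{i=1}^k|f_i(X\cdot Y)|_Z^{\beta_i}\lesssim\max_{c\in F}\psi(XcY).\tag{3}$$
Lemma 2 gives $c\in F\cap Z$ with $\|f_i(XcY)\|\ge\varepsilon|f_i(X\cdot Y)|_Z$ for $0\le i\le k$. For $i=0$ the right side is positive, so $\delta_e(XcY)\ne0$. By Lemma 1(ii), $eXcYe\in G$. The inequalities for $i\ge1$ now give (3).

Evaluation at a fixed point of $Z$ is a bounded linear map on $\mathcal F_i(Z)$. Hence (3) shows that for each $z\in M$ there is a constant $C_z$ with
$$\psi(XzY)\le C_z\max_{c\in F}\psi(XcY)\qquad(X,Y\in M).\tag{4}$$
Applying (4) once with $z=a$ and once with $z=b$ gives (2).

*Submultiplicativity.* Let $Z,Z'$ be components of $M$, and let $f$ be a scalar entry of $f_i$. Write
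$$f(XY)=\sum_lu_l(X)v_l(Y)\qquad(X\in Z,\ Y\in Z'),$$
with polynomials $u_l,v_l$ of degree at most $\Delta$ and as few terms as possible. The $u_l$ are then linearly independent on $Z$, and the $v_l$ are linearly independent on $Z'$. Hence $|u_l(X)|\lesssim|f_i(X\,\cdot)|_{Z'}$ and $|v_l(Y)|\lesssim|f_i(\cdot\,Y)|_Z$. It follows that
$$\|f_i(XY)\|\lesssim|f_i(X\,\cdot)|_{Z'}\;|f_i(\cdot\,Y)|_Z\qquad(X\in Z,\ Y\in Z').$$
If $eXYe\in G$, then (3) applies to the pair $(X,1)$ on $Z'$, with $z=Y$. It also applies to the pair $(1,Y)$ on $Z$, with $z=X$. Since there are finitely many components,
$$\psi(XY)\lesssim\max_{c\in F}\psi(Xc)\,\max_{c\in F}\psi(cY)\qquad(X,Y\in M).$$
Replacing $X,Y$ by $aX,Yb$ with $a,b\in F$ gives $\Psi(XY)\lesssim\Psi(X)\Psi(Y)$. Choosing $C_0$ large makes $\Psi$ submultiplicative.

*Quasimultiplicativity.* For nonzero $B,B'\in\operatorname{End}(R_i)$, the map $y\mapsto Bf_i(y)B'$ is not identically zero on $G$, by irreducibility. By compactness, its norm in $\mathcal F_i(G)$ is $\gtrsim\|B\|\|B'\|$. Lemma 2 with $Z=D=G$ therefore gives a finite set $F_G\subset G$ such that
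$$\max_{y\in F_G}\psi(gyg')\gtrsim\psi(g)\psi(g')\qquad(g,g'\in G).$$
Suppose $\Psi(X)\Psi(Y)>0$. Choose $a,b,a',b'\in F$ attaining the two maxima. Then $g=eaXbe$ and $g'=ea'Yb'e$ lie in $G$. For some $y\in F_G$, using $eye=y$, we get
$$\psi\big(aX\,(bya')\,Yb'\big)=\psi(gyg')\gtrsim\Psi(X)\Psi(Y).$$
The element $z=bya'$ lies in a fixed finite subset of $M$. By (4), some $c\in F$ satisfies
$$\Psi(XcY)\gtrsim\psi(aXcYb')\gtrsim\Psi(X)\Psi(Y).\qquad∎$$

## 4. Proof of Theorem C

Every $S$-invariant subspace of $W$ is $M$-invariant, so $L$ is an irreducible $M$-module.

### Step 1. The group attached to $L$

Choose $X_0\in M$ of minimal rank $q$ on $V$ among the elements whose action on $L$ is nonzero. By (F2), there is $Y\in S$ such that $X_0Y$ has nonzero trace on $L$. No power of $X_0Y$ vanishes on $L$, so all its positive powers have rank $q$.

Lemma 1(i) gives an idempotent $e\in M$ of rank $q$ with $eX_0Y=X_0Y$. In particular $eL\ne0$. Let $G$ be the identity component of $H_e$, and fix an irreducible $G$-submodule $L_0\subset eL$.

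**Claim.** There is a finite set $F_0\subset M$ such that, whenever $X\in S$ and $\|X\|_L>0$, some $a,b\in F_0$ satisfy
$$eaXbe\in G,\qquad\|eaXbe\|_{L_0}\gtrsim\|X\|_L.\tag{5}$$

To prove this, take a finite set $F_1\subset S$ spanning $\operatorname{End}(L)$. Since $L_0\ne0$ and $eL\ne0$, the function
$$B\mapsto\max_{a,b\in F_1}\big\|(eaBb)|_{L_0}\big\|$$
is a norm on $\operatorname{End}(L)$. So for some $a,b\in F_1$, the map $eaXbe:L_0\to eL$ has norm $\gtrsim\|X\|_L>0$. By minimality of $q$, the element $eaXbe$ has rank $q$, and thus lies in $H_e$.

Left multiplication by one of finitely many fixed elements $y\in H_e$ moves it into $G$. Each such $y$ acts invertibly on $eL$, and $y\,eaXbe=e(ya)Xbe$. This proves the claim.

### Step 2. Weights

Choose a composition series of each $G$-module $eV_j$, and let $U_j$ be the direct sum of its factors. The linear span $\mathcal A$ of $G$ preserves these series, and it contains $\overline G$. Taking diagonal blocks defines algebra homomorphisms $\pi_j:\mathcal A\to\operatorname{End}(U_j)$. They satisfy
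$$\operatorname{rank}\pi_j(Y)\le\operatorname{rank}(Y|_{V_j}),\qquad\|\pi_j(Y)\|\lesssim\|Y\|_V\qquad(Y\in\mathcal A).\tag{6}$$
The first inequality holds because the rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. The second holds by linearity.

By (F4), the image $G'$ of $G$ in $GL(\bigoplus_jU_j)$ is a connected reductive group. Fix a Cartan decomposition of $G'$, and use $K$-invariant Hermitian norms on its modules. This changes earlier estimates only by constants. For $g\in G$, write $\kappa(g)$ for the Cartan projection of its image. Let $\chi_{j,1},\chi_{j,2},\dots$ be the weights of $U_j$, listed with multiplicity.

The $G$-module $L_0$ is a subquotient of $eW=\bigotimes_j\wedge^{r_j}(eV_j)$. By (F3), it is isomorphic to a composition factor of $\bigotimes_j\wedge^{r_j}U_j$. So it is a $G'$-module, and its highest weight $\omega$ is a weight of that tensor product. After renumbering the weights of each $U_j$, we have
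$$\omega=\sum_j\sum_{p=1}^{r_j}\chi_{j,p}.\tag{7}$$

### Step 3. The functions $\Psi$

For a tuple $\theta=(\theta_j)$, where $\theta_j$ is a permutation of $\{1,\dots,r_j\}$, put
$$\xi_\theta=\sum_{j,p}t_{j,p}\,\chi_{j,\theta_j(p)}=\sum_{j,p}\beta_{j,p}\big(\chi_{j,\theta_j(1)}+\dots+\chi_{j,\theta_j(p)}\big).$$
There are at most $\nu$ distinct linear forms $\xi_\theta$.

For each such form $\xi$, fix one $\theta$ with $\xi=\xi_\theta$. For each $(j,p)$, choose an irreducible summand $R_{j,p}$ of $\wedge^pU_j$ that has $\chi_{j,\theta_j(1)}+\dots+\chi_{j,\theta_j(p)}$ among its weights. Put $\psi_\xi(g)=\prod_{j,p}\|g\|_{R_{j,p}}^{\beta_{j,p}}$. Then
$$e^{\xi(\kappa(g))}\le\psi_\xi(g)\lesssim\Phi(g)\qquad(g\in G).\tag{8}$$
The first inequality follows from (F5). The second holds because, by (F3), $R_{j,p}$ is isomorphic to a subquotient of $\wedge^p(eV_j)\subset\wedge^pV_j$.

Since $\pi_j$ is linear, the modules $R_{j,p}$ have polynomial matrix entries. Proposition 3 extends $\psi_\xi$ to $M$ and gives a submultiplicative, quasimultiplicative function $\Psi_\xi$ on $S$. Let $\mathcal P_L$ be the set of these functions.

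Property (a) follows from (8) and $\Phi(eaXbe)\le\Phi(ea)\Phi(X)\Phi(be)$.

For (b), suppose $\Psi_\xi(X)>0$. Then some $eaXbe$ lies in $G$ and so acts invertibly on $eL\neq0$. Hence $\|X\|_L>0$. The converse follows from (5) and (2).

### Step 4. Bounding individual singular values

It remains to prove (c). Fix $X\in S$ with $\rho_L(X)=\rho_W(X)$. We may assume $\widehat\Phi(X)>0$. Let $\lambda_{j,1}\ge\lambda_{j,2}\ge\cdots$ be the logarithms of the moduli of the eigenvalues of $X$ on $V_j$. They are finite for $p\le r_j$, and
$$\log\rho_W(X)=\sum_{j,p}\lambda_{j,p},\qquad\log\widehat\Phi(X)=\sum_{j,p}t_{j,p}\lambda_{j,p}.$$

We have $\|X^n\|_L\ge\rho_W(X)^n>0$. By (5) and the pigeonhole principle, there are fixed $a,b\in M$ and an infinite set $\mathcal N$ of integers $n\ge\dim V$ such that
$$g_n:=eaX^nbe\in G,\qquad\omega(\kappa(g_n))\ge n\sum_{j,p}\lambda_{j,p}-O(1)\qquad(n\in\mathcal N).\tag{9}$$
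We claim that for every $(j,p)$,
$$\log\alpha_p(\pi_j(g_n))\le n\lambda_{j,p}+o(n)\qquad(n\in\mathcal N).\tag{10}$$
This needs an argument, because deleting off-diagonal blocks can greatly increase an individual singular value.

Let $\Pi$ be the spectral projection of $X$ on $V$ for the eigenvalues of modulus greater than $e^{\lambda_{j,p}}$. Then
$$\operatorname{rank}(\Pi|_{V_j})\le p-1,\qquad\|X^n(1-\Pi)\|_V\le e^{n\lambda_{j,p}+o(n)}.$$

Apply Lemma 1(i) to $X^{\dim V}$. This gives an idempotent $e'\in M$ with $X^ne'=X^n$ for $n\ge\dim V$. Let $Z$ be the identity component of $H_{e'}$. It is irreducible, and it contains $e'$ and all positive powers of $X^k$ for some $k\ge1$.

For $n\in\mathcal N$, the map $z\mapsto eaX^nzbe$ sends $e'$ to $g_n\in G$. By Lemma 1(ii), it sends $Z$ into $\overline G\subset\mathcal A$. Being linear, it sends the linear span of $Z$ into $\mathcal A$.

Now $\Pi$ is also the spectral projection of $X^k$ for a set of nonzero eigenvalues. So $\Pi$ is a polynomial in $X^k$ without constant term, and it lies in the span of $Z$. Hence both summands in
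$$g_n=eaX^n\Pi be+eaX^n(1-\Pi)be$$
lie in $\mathcal A$. By (6), $\pi_j(g_n)$ is the sum of a map of rank at most $p-1$ and a map of norm at most $e^{n\lambda_{j,p}+o(n)}$. This proves (10).

### Step 5. Conclusion

Write $\kappa_n=\kappa(g_n)$. After passing to an infinite subset of $\mathcal N$, there is a single $\theta$ such that
$$\chi_{j,\theta_j(1)}(\kappa_n)\ge\dots\ge\chi_{j,\theta_j(r_j)}(\kappa_n)\qquad\text{for all }j\text{ and all }n\in\mathcal N.$$
By (F5), these numbers are the logarithms of $r_j$ of the singular values of $\pi_j(g_n)$. So (10) gives
$$\chi_{j,\theta_j(p)}(\kappa_n)\le\log\alpha_p(\pi_j(g_n))\le n\lambda_{j,p}+o(n).$$
By (7) and (9), the sum of the left sides over all $(j,p)$ is at least $n\sum_{j,p}\lambda_{j,p}-O(1)$. Therefore
$$\chi_{j,\theta_j(p)}(\kappa_n)=n\lambda_{j,p}+o(n)\qquad\text{for every }(j,p).$$
For $\xi=\xi_\theta$, this gives $\xi(\kappa_n)=n\log\widehat\Phi(X)+o(n)$. By submultiplicativity, (2) and (8),
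$$\Psi_\xi(X)^n\ge\Psi_\xi(X^n)\gtrsim\psi_\xi(g_n)\ge\widehat\Phi(X)^ne^{o(n)}\qquad(n\in\mathcal N).$$
Taking $n$th roots and letting $n\to\infty$ proves (c). ∎

## 5. Proof of Theorem B

Let $S=\{A_w\}$, including the identity, and let $\mathcal P=\bigcup_{L\in\mathcal L}\mathcal P_L$. Then $|\mathcal P|\le\nu|\mathcal L|$. By Theorem C and the sufficiency of $\mathcal L$,
$$\widehat\Phi(A_w)\le\max_{\Psi\in\mathcal P}\Psi(A_w)\le C\,\Phi(A_w)\qquad\text{for all }w.\tag{11}$$
We regard $\Phi$ and each $\Psi$ as potentials through $w\mapsto A_w$.

**The upper bound and part 2.** Let $\mu$ be an ergodic equilibrium state of $\Phi$. Let $\Lambda_{j,p}$ be the almost sure limit of $\frac1n\log\|A_{x_1\cdots x_n}\|_{\wedge^pV_j}$.

Since $\Lambda(\Phi,\mu)>-\infty$ and $\beta_{j,r_j}>0$, each $\Lambda_{j,r_j}$ is finite. Since $\Lambda_{j,p}\ge\frac p{r_j}\Lambda_{j,r_j}$, every $\Lambda_{j,p}$ is finite.

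Apply Morris's theorem on $\bigotimes_{j,p}\wedge^pV_j$. Norms and spectral radii both multiply under tensor products, and on each factor the spectral radius is at most the norm. So for almost every $x$ there is a sequence of times $n$ along which
$$\frac1n\log\rho_{\wedge^pV_j}(A_{x_1\cdots x_n})\to\Lambda_{j,p}\qquad\text{for all }(j,p)\text{ simultaneously.}$$
Along this sequence, $\frac1n\log\widehat\Phi(A_{x_1\cdots x_n})\to\Lambda(\Phi,\mu)$.

By (11) and the subadditive ergodic theorem, some $\Psi\in\mathcal P$ has $\Lambda(\Psi,\mu)\ge\Lambda(\Phi,\mu)$. Then
$$P(\Phi)=h(\mu)+\Lambda(\Phi,\mu)\le h(\mu)+\Lambda(\Psi,\mu)\le P(\Psi)\le P(\Phi).$$
So $\mu$ is an equilibrium state of $\Psi$, and by Feng's theorem it is the only one. Hence there are at most $|\mathcal P|\le\nu|\mathcal L|$ ergodic equilibrium states. One can always take $|\mathcal L|\le\dim W=\prod_j\binom{d_j}{r_j}$.

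Part 2 follows from (1) and Theorem C(b).

**Sharpness.** We use the construction of [KM]. Take one letter for each pair $(j,i)$ with $1\le i\le d_j$. Its matrix doubles the $i$th vector of an orthonormal basis of $V_j$ and fixes all the other basis vectors of $V$.

Let $u=(u_{j,i})$ range over the arrays whose $j$th row is a rearrangement of $(t_{j,1},\dots,t_{j,r_j},0,\dots,0)\in\mathbb R^{d_j}$. There are $\nu\prod_j\binom{d_j}{r_j}$ such arrays. Let $\Phi_u$ be the multiplicative potential giving the letter $(j,i)$ the weight $2^{u_{j,i}}$.

By the rearrangement inequality, $\Phi=\max_u\Phi_u$. All the $\Phi_u$ have the same pressure $\log\sum_{j,i}2^{u_{j,i}}$, which therefore equals $P(\Phi)$. The Bernoulli measures with weights proportional to $2^{u_{j,i}}$ are thus distinct ergodic equilibrium states of $\Phi$.

**Part 3.** Suppose deleting $A_N$ does not decrease the pressure. Then an ergodic equilibrium state $\mu$ of the smaller system is also one for the full system, and $\mu[N]=0$. This contradicts part 2, because $A_N$ acts invertibly on every composition factor of $W$. ∎

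## 6. Proof of Theorem A

Apply Theorem B with $m=1$, $V=\mathbb C^d$, $r=\lceil s\rceil$ and exponents $(1,\dots,1,s-r+1)$. Then $W=\wedge^r\mathbb C^d$. We have $\nu=r$ if $s\notin\mathbb Z$, and $\nu=1$ otherwise.

**Part 1** follows at once, since $\nu\binom dr=Q(d,s)$ and the extremal example is real.

**Part 2.** The complexification of an irreducible real module is either irreducible or the sum of two conjugate irreducible modules. In the second case each $A_w$ has the same spectral radius on both. So over either field there is a sufficient set with at most $\ell_r$ members. This gives the first bound.

For invertible matrices we use the duality from [M2, §2]. Put $A_i'=|\det A_i|^{1/(d-s)}(A_i^{-1})^{\mathsf T}$. Comparing singular values gives
$$\varphi^{d-s}(A'_w)=\varphi^s(A_w).\tag{12}$$
Let $k=\lfloor s\rfloor$, so that $\lceil d-s\rceil=d-k$. The wedge pairing identifies the tuple $(\wedge^{d-k}A_i')_i$ with $(\wedge^kA_i)_i$, up to multiplying each matrix by a nonzero scalar. So the former has $\ell_k$ isomorphism classes of composition factors. The first bound, applied to $\mathsf A'$ and $d-s$, gives the second.

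**Part 3.** We may assume $d\ge2$. Since $Q(d,d-s)=Q(d,s)$, (12) lets us assume $s\le d/2$. Then $1\le r<d$.

By Theorem B, every sufficient set has at least $\binom dr$ members. So $W$ has $\binom dr$ composition factors, all of dimension one. They are characters $\gamma_l$ of the group $\Gamma$ generated by $\mathsf A$. Their moduli $|\gamma_l|$ are pairwise distinct, since otherwise one factor could be omitted from a sufficient set.

Replace $\mathbb K^d$ by the direct sum of its composition factors. By (F3), this preserves the properties just found. It now suffices to show that $\mathsf A$ is diagonalisable over $\mathbb K$.

The module $\mathbb C^d$ is now completely reducible. By (F4), applied to the Zariski closure of $\Gamma$, so is $W$. Hence commutators in $\Gamma$ act trivially on $W$. A matrix acting trivially on $\wedge^r\mathbb C^d$ preserves every $r$-plane. As $r<d$, it then preserves every line, so it is a scalar of modulus one.

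Choose $g=A_1^{n_1}\cdots A_N^{n_N}$ such that the numbers $|\gamma_l(g)|$ are pairwise distinct. This only requires $(n_1,\dots,n_N)$ to avoid finitely many hyperplanes.

The eigenvalues of $g$ then have pairwise distinct moduli. Indeed, if two had equal modulus, multiplying each by the same $r-1\le d-2$ other eigenvalues would give two of the $\gamma_l(g)$ with equal modulus. In particular $g$ is diagonalisable over $\mathbb K$.

For each $i$ we have $A_igA_i^{-1}=c_ig$ with $|c_i|=1$. Comparing the unique eigenvalues of largest modulus gives $c_i=1$. So every $A_i$ commutes with $g$ and is diagonal in its eigenbasis.

**Part 4.** The upper bound is part 2 with $\ell_1=1$.

For sharpness, index the standard basis $(v_i)$ by $\mathbb Z/d\mathbb Z$. Let $D_i$ double $v_i$ and fix the other basis vectors, and let $Tv_i=v_{i+1}$. The tuple $\mathsf A=(D_0,\dots,D_{d-1},T)$ generates the full matrix algebra, so it is irreducible.

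Put $\eta=s-1\in(0,1)$. Every product $X$ of these matrices has the form $Xv_i=x_iv_{i+k}$ with $x_i>0$. Following the treatment of permutation matrices in [KM], define for each nonzero $c\in\mathbb Z/d\mathbb Z$
$$B^c(X)v_i=x_i\,x_{i+c}^{\eta}\,v_{i+k}.$$
Each $B^c$ is multiplicative, and $\varphi^s(X)=\max_c\|B^c(X)\|$.

The tuple $B^c(\mathsf A)$ also generates the full matrix algebra, because $B^c(T)=T$ and the $2$-eigenspace of the diagonal matrix $B^c(D_i)$ is spanned by $v_i$. So the potential $\|B^c(A_w)\|$ is quasimultiplicative. Let $\mu_c$ be its equilibrium state.

The matrices in $B^c(\mathsf A)$ are non-negative, with sum $(d+2^\eta)I+T$. So the pressure of this potential is $\log(d+2^\eta+1)$, independently of $c$. Every $\mu_c$ is therefore an ergodic $\varphi^s$-equilibrium state.

Finally, let $w$ be the word for $D_0^2D_c$. The diagonal matrix $B^{c'}(A_w)$ has norm $2^{2+\eta}$ if $c'=c$, and strictly smaller norm otherwise. By (1), $\mu_{c'}[w^n]/\mu_c[w^n]\to0$ for $c'\ne c$. So the $d-1$ measures $\mu_c$ are distinct. ∎
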